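\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cA}{\mathcal A}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Special Groups and Hypersurface Complements]
{Special Groups and Hypersurface Complements:
The Stable Classification of Flattenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A connected complex linear algebraic group $G$ is ``flattenable'' if it is
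isomorphic as a variety to an open subset of an affine space, and
``equivariantly flattenable'' if the embedding can be chosen so that left
translation extends to the affine space. We solve Popov's classification
problem for these groups up to a direct factor $\Ga^s$. For either notion,
some $G\times\Ga^s$ has the property exactly when $G$ is unipotent, or is
special in the sense of Serre and has a nontrivial character.

For flattenability the extra factor is unnecessary when the radical has more
than half the dimension of $G$, and for groups of type $A$ with two
independent characters. We also answer Popov's question of whether a
flattenable reductive group can fail to be equivariantly flattenable. It can,
and the least dimension in which this happens is $7$.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we study which linear algebraic groups are, as varieties,
complements of hypersurfaces in affine space. The model is $\GL_n$, the
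complement of the singular matrices, for which left translation also extends
to the ambient space. Popov \cite{P2} calls a group \emph{flattenable} if it
embeds as an open subset of an affine space, and \emph{equivariantly
flattenable} if it has such an embedding for which left translation extends.
The second class arose in his work on linearization in the Cremona groups
\cite{P1}, and in \cite{P2} he poses the problem of classifying it. He shows
that it contains all connected solvable groups, that its members are special
in the sense of Serre, and that a flattenable group without nontrivial
characters is unipotent. He also asks whether there are flattenable reductive
groups which are not equivariantly flattenable \cite[\S 9]{P2}.

For reductive groups the equivariant problem concerns prehomogeneous vector
spaces with trivial generic stabilizer. Popov conjectured in \cite{P1} that
only products of general linear groups have such representations. This was
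disproved by Burde--Globke--Minchenko \cite{BGM}, whose examples combine one
symplectic factor with a chain of general linear groups. In the other
direction, Burde--Globke \cite{BG} used the classifications of Sato--Kimura
\cite{SK} and Kimura \cite{K} to exclude many special groups with a
one-dimensional center. Thus Popov's necessary conditions are not sufficient.

Our main result, Theorem \ref{Stable}, is that they become sufficient once a
direct factor $\Ga^s$ is allowed, and that they remain necessary when
equivariance is dropped. Hence the two notions agree stably, and both are
classified for all connected groups. Necessity is read off from the Chow ring
in \S\ref{S:Prelim}. For sufficiency, we construct in \S\ref{S:Matrix}, for
any product $S$ of special linear and symplectic groups, a single invariant
polynomial whose nonzero fibers are products of $S$ with an affine space.
Using only one polynomial is what allows $G$ to have only one independent
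character. A grading with positive weights on the affine factor then lets us
extend its translations across the zero fiber, while keeping them commuting
with the group.

We next ask when the factor $\Ga^s$ can be omitted. In Theorem \ref{Radical}
we show that, for flattenability, it can be omitted whenever the radical has
more than half the dimension of the group. In Theorem \ref{TypeA} we use a
nonequivariant form of the castling transformation to omit it for all groups
of type $A$ with two independent characters, and for many with only one.
Proposition \ref{Sp4} does the same for $\Sp_4\times\Gm$. We do not settle
whether it can always be omitted; see Remark \ref{Open}.

Finally, Theorem \ref{Question} answers Popov's question. Each of the groups
$(\SL_n)^k\times\Gm$ with $n,k\geq2$ is flattenable, and none is equivariantly
flattenable. The smallest of them is the complement of an explicit quartic in
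$\C^7$.

\section{Preliminaries on Flattenable Groups and Special Groups}
\label{S:Prelim}

We work over $\C$. Throughout, $G$ is a connected linear algebraic group with
unipotent radical $U$ and Levi subgroup $L$, and $S=[L,L]$. We let $r$ denote
the rank of the character group of $G$, and $d=r+\dim U$ the dimension of the
radical. A maximal torus of $S$ has a complement in a maximal torus of $L$, and
$L$ is the semidirect product of $S$ with this complement. Hence there is an
isomorphism of varieties
\begin{equation}\label{Eq:Variety}
G\;\cong\;S\times(\C^*)^r\times\C^{d-r}.
\end{equation}

\subsection*{Flattenability and \'Etale Representations}

\begin{Definition}[Popov \cite{P2}]
A variety is \emph{flattenable} if it is isomorphic to a nonempty Zariski open
subset of some $\C^p$. The group $G$ is \emph{equivariantly flattenable} if
there is an algebraic action of $G$ on some $\C^p$ having an open orbit with
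trivial stabilizers.
\end{Definition}

An affine open subset of $\C^p$ has a complement of pure codimension one, so a
flattenable group has the form $\{f\neq0\}$ for a polynomial $f$. A
representation $V$ of $G$ is \emph{\'etale} if it has an open orbit and
$\dim V=\dim G$. We shall use the following known results in \S\ref{S:Question}.

\begin{Thm}\label{Known}\hfill
\begin{enumerate}
\item {\rm(Popov \cite[\S 8]{P2})} An equivariantly flattenable reductive group
has an \'etale representation.
\item {\rm(Burde--Globke \cite[Theorem B and \S 5]{BG})} The group
$S_0^{\,k}\times\Gm$, for $S_0$ simple and $k\geq2$, has no \'etale
representation. Neither has $\Sp_{2m}\times\Gm^r$, for $m\geq2$ and $r\geq1$.
\end{enumerate}
\end{Thm}

\subsection*{The Chow Ring Obstruction}

By Serre \cite{Se} and Grothendieck \cite{Gr}, $G$ is \emph{special} if and
only if $S$ is a (possibly empty) direct product of groups $\SL_n$ and
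$\Sp_{2m}$. This may be taken as the definition here. Since $\Sp_2=\SL_2$, we
always suppose $n,m\geq2$.

\begin{Thm}[Grothendieck \cite{Gr}; see also Demazure \cite{De}]\label{Groth}
Let $S$ be semisimple with Borel subgroup $B$. For a character $\chi$ of $B$,
let $c(\chi)\in\CH^1(S/B)$ be the class of the associated line bundle. Then
$\CH^*(S)$ is the quotient of $\CH^*(S/B)$ by the ideal generated by the
$c(\chi)$. The $c(\chi)$ generate the ring $\CH^*(S/B)$ if and only if $S$ is
special.
\end{Thm}

This gives necessary conditions which do not involve any group action.

\begin{Proposition}\label{Necessary}\hfill
\begin{enumerate}
\item If $G\times X$ is flattenable for some variety $X$, then $G$ is special.
\item If $G\times\C^s$ is flattenable and $r=0$, then $G$ is unipotent.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (1), an open subset of $\C^p$ has $\CH^i=0$ for $i>0$. By
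\eqref{Eq:Variety}, $S$ is a retract of the smooth variety $G\times X$, so
$\CH^i(S)=0$ for $i>0$. By Theorem \ref{Groth}, every class of positive degree
on $S/B$ lies in the ideal generated by the $c(\chi)$. By induction on the
degree, the $c(\chi)$ generate $\CH^*(S/B)$ as a ring. Hence $S$ is special.

Part (2) is due to Popov \cite[\S 6]{P2}, and we recall the argument. If $r=0$,
every unit on $G\times\C^s$ is constant by Rosenlicht's theorem \cite{Ro}. An
open subset $\{f\neq0\}$ with this property is all of $\C^p$. Then $S$ is
contractible by \eqref{Eq:Variety}, and so it is trivial.
\end{proof}

\section{Matrix Computations for Special Linear and Symplectic Groups}
\label{S:Matrix}

In this section $S$ is a special semisimple group. We construct a
representation $V$ of $S$, an invariant polynomial $F$, and an affine subspace
$Z$ which meets each orbit in $F^{-1}(1)$ exactly once. We first treat the
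simple factors, and then combine them by a tensor product.

\subsection*{Frames for the Simple Factors}

Let $S$ be $\SL_n$ or $\Sp_{2m}$, with standard representation $E$. We fix a
basis of $E$ consisting of vectors $e_1,\dots,e_k$ and further vectors $f_j$.
We also define a representation $Y$ and an equivariant polynomial map
$\varphi=(\varphi_1,\dots,\varphi_k):Y\to E^k$.

\smallskip\noindent\emph{Special linear groups:}
We take $k=n-1$, so there is one further vector $f_1$. We let $Y=E^{n-1}$, and
$\varphi$ is the identity.

\smallskip\noindent\emph{Symplectic groups:}
We take $k=m$ and a symplectic basis, with $\omega(e_i,f_i)=1$. Let $\cA$ be the
space of $A\in\operatorname{End}(E)$ satisfying $\omega(Ax,y)=\omega(x,Ay)$, on
which $S$ acts by conjugation. The map $A\mapsto\omega(A\,\cdot\,,\,\cdot\,)$
identifies $\cA$ with the space of alternating forms. We let $Y=E\oplus\cA$,
and take for $\varphi$ the Krylov sequence
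\[
\varphi(v,A)=(v,Av,\dots,A^{m-1}v).
\]
Since $A^{i+j}\in\cA$, we have $\omega(A^iv,A^jv)=\omega(A^{i+j}v,v)=0$. Thus
these vectors always span an isotropic subspace.

\smallskip
In both cases we set
\[
W=\Lambda^kE,\qquad w=\varphi_1\wedge\dots\wedge\varphi_k:Y\to W,\qquad
w_0=e_1\wedge\dots\wedge e_k .
\]
If $w(y)\neq0$, then $\varphi(y)$ lies in the $S$-orbit of $(e_1,\dots,e_k)$;
in the symplectic case this is Witt's theorem. The stabilizer $N$ of
$(e_1,\dots,e_k)$ is the vector group of transformations
\[
n_b:\quad e_i\mapsto e_i,\qquad f_j\mapsto f_j+\sum_i b_{ij}e_i .
\]
Here $b$ is an arbitrary column for $\SL_n$, and a symmetric matrix for
$\Sp_{2m}$.

The fiber $R=\varphi^{-1}(e_1,\dots,e_k)$ is an $N$-stable affine subspace of
$Y$. For $\SL_n$ it is a single point $y_0$. For $\Sp_{2m}$ it is defined by
$v=e_1$ and $Ae_i=e_{i+1}$ for $i<m$. It contains $y_0=(e_1,A_0)$, where
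\[
A_0e_i=e_{i+1},\quad A_0f_{i+1}=f_i\quad(i<m),\qquad A_0e_m=A_0f_1=0 .
\]
Its direction space consists of the $A'\in\cA$ which annihilate
$e_1,\dots,e_{m-1}$. These correspond to the alternating forms on a space of
dimension $m+1$.

\subsection*{One-Parameter Subgroups}

We define a one-parameter subgroup $\tau$ of $S$, diagonal in the chosen basis,
and an action $\lambda$ of $\Gm$ on $Y$ which commutes with $S$. They are given
in Table \ref{Table}, along with the dimensions just found. We write $\wt$ for
the weight of a vector under $\tau$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccc}
Group & $\dim N$ & $\dim R$ & $\wt(e_i)$ & $\wt(f_j)$ & $\lambda(t)$\\
\hline
$\SL_n$ & $n-1$ & $0$ & $1$ & $1-n$ & $y\mapsto t^{-1}y$\\
$\Sp_{2m}$ & $\binom{m+1}{2}$ & $\binom{m+1}{2}$ & $m+1-i$ & $j-m-1$ &
$(v,A)\mapsto(t^{-m}v,tA)$
\end{tabular}
\vspace{1ex}
\caption{Data attached to the simple factors.}\label{Table}
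\end{table}

In both cases,
\begin{equation}\label{Eq:Scale}
\varphi_i(\lambda(t)y)=t^{-\wt(e_i)}\varphi_i(y).
\end{equation}

\begin{Lemma}\label{WeightsR}
The action $\nu(t)=\tau(t)\lambda(t)$ preserves $R$, fixes $y_0$, and has
positive weights on the direction space of $R$.
\end{Lemma}

\begin{proof}
It preserves $R$ by \eqref{Eq:Scale}, and this settles the case of $\SL_n$. For
$\Sp_{2m}$, the matrix entry of $A$ which sends a basis vector $x$ to a basis
vector $x'$ has weight $1+\wt(x')-\wt(x)$ under $\nu$. This is $0$ for each
nonzero entry of $A_0$, so $y_0$ is fixed.

Let $A'\in\cA$ annihilate $e_1,\dots,e_{m-1}$. Its image is orthogonal to these
vectors. Hence a nonzero entry of $A'$ has $x\in\{e_m,f_1,\dots,f_m\}$ and
$x'\in\{e_1,\dots,e_m,f_m\}$. All such pairs satisfy $\wt(x')\geq\wt(x)$, except
for $(x,x')=(e_m,f_m)$. That entry equals $\omega(e_m,A'e_m)=0$.
\end{proof}

Lastly, let $w_{ij}\in W$ be obtained from $w_0$ by replacing $e_i$ with $f_j$.
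Then
\begin{equation}\label{Eq:Translate}
n_bw_0=w_0,\qquad n_bw_{ij}=w_{ij}+b_{ij}w_0 .
\end{equation}
We let $W'\subset W$ be the span of the $w_{i1}$ for $\SL_n$, and of the
$w_{ij}+w_{ji}$ for $\Sp_{2m}$. It is stable under $\tau$, because in the
second case $w_{ij}$ and $w_{ji}$ have the same weight.

\subsection*{A Global Slice for Products}

Now let $S=\prod_aS_a$ be any special semisimple group. We let $Y$, $R$, $y_0$,
$N$, $\varphi$, $\tau$ and $\lambda$ be the products of the corresponding
objects for the $S_a$, and we set
\[
W=\bigotimes_aW_a,\qquad w=\bigotimes_aw_a,\qquad w_0=\bigotimes_aw_{0,a}.
\]
The subspace $W'$ is spanned by the tensors obtained from $w_0$ by replacing
one factor $w_{0,a}$ with an element of $W'_a$. If $S$ is trivial, then $Y=0$,
$W=\C$ and $w=1$. We define
\[
V=Y\oplus W^*,\qquad F(y,u)=u(w(y)),
\]
and
\[
H=\{u\in W^*: u(w_0)=1,\ u|_{W'}=0\},\qquad Z=R\times H .
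\]
The polynomial $F$ is $S$-invariant, and $F=1$ on $Z$. Let $\delta=\wt(w_0)$.
We extend $\lambda$ to $V$ by letting $\lambda(t)$ act on $W^*$ as the scalar
$t^\delta$. By \eqref{Eq:Scale}, $\lambda$ preserves $F$. We again write
$\nu(t)=\tau(t)\lambda(t)$.

\begin{Proposition}\label{Slice}\hfill
\begin{enumerate}
\item The map $S\times Z\to F^{-1}(1)$, $(g,z)\mapsto gz$, is an isomorphism.
\item The affine space $Z$ is stable under $\nu$ and contains a fixed point.
With this point as origin, $\nu$ acts linearly on $Z$ with positive weights.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (1), suppose $F(y,u)=1$. Then $w_a(y_a)\neq0$ for all $a$. Hence there is a
$g\in S$ with $g^{-1}y\in R$, and $g$ is unique up to right multiplication by
$N$. The form $u'=g^{-1}u$ satisfies $u'(w_0)=1$. View the vectors $w_{ij}$ of
the $a$-th factor as elements of $W$, by tensoring them with the remaining
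$w_{0,a'}$. They are then fixed by $N_{a'}$ for $a'\neq a$, while for
$n_b\in N_a$ formula \eqref{Eq:Translate} gives
\[
(n_b^{-1}u')(w_{ij})=u'(w_{ij})+b_{ij}.
\]
So exactly one $n\in N$ satisfies $n^{-1}u'\in H$. Its components are
$b_{i1}=-u'(w_{i1})$ for a special linear factor, and
$b_{ij}=-\frac12u'(w_{ij}+w_{ji})$ for a symplectic factor. Thus the map in (1)
is bijective. Its target is smooth, since $F$ is linear in $u$. By Zariski's
main theorem it is an isomorphism.

For (2), $W$ has a basis of monomials in the $e_i$ and $f_j$. The $e_i$ have
positive weights and the $f_j$ negative weights, so every monomial other than
$w_0$ has weight less than $\delta$. Hence $\nu$ fixes the vector $u_0$ of the
dual basis corresponding to $w_0$, and has positive weights on all the others.
Since $W'$ is $\tau$-stable, $H$ is $\nu$-stable. It contains $u_0$, and its
direction space annihilates $w_0$. Together with Lemma \ref{WeightsR}, this
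proves (2), with fixed point $(y_0,u_0)$.
\end{proof}

\section{The Stable Classification of Flattenable Groups}
\label{S:Stable}

We can now show that the conditions of Proposition \ref{Necessary} are the only
stable obstructions, even equivariantly.

\begin{Thm}[Stable Classification]\label{Stable}
For a connected linear algebraic group $G$, the following are equivalent.
\begin{enumerate}
\item The variety $G\times\C^s$ is flattenable for some $s\geq0$.
\item The direct product $G\times\Ga^s$ is equivariantly flattenable for some
$s\geq0$.
\item Either $G$ is unipotent, or $G$ is special and has a nontrivial character.
\end{enumerate}
When they hold, we may take $s=\dim Z$, which depends only on $S$.
\end{Thm}

\begin{Remark}\label{SimpleCase}
If $S$ is trivial or $S=\SL_n$, then $Z$ is a point. Hence in these cases $G$
itself is equivariantly flattenable whenever $r\geq1$.
\end{Remark}

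The first case which needs an additional factor already shows how the proof
works.

\begin{Example}\label{FirstExample}
Let $S=\SL_2\times\SL_2$. Then $V=\C^8$ consists of triples $(y,y',u)$, where
$y,y'\in\C^2$ and $u$ is a $2\times2$ matrix. We have $F=y^Tu\,y'$ and
$\dim Z=1$. Let $\Gm$ act by scaling $u$, and write $y^\perp=(-y_2,y_1)^T$. The
translations $u\mapsto u+a\,y^\perp(y'^\perp)^T$ preserve $F$ and commute with
$S$, but they do not commute with $\Gm$. We correct their weight by using
\[
u\longmapsto u+a\,F\,y^\perp(y'^\perp)^T
\]
instead. This adds $a$ to the function $\det(u)/F^2$, which is a coordinate on
the space of $(S\times\Gm)$-orbits in $\{F\neq0\}$. Hence
$S\times\Gm\times\Ga$ acts on $\C^8$, and simply transitively on $\{F\neq0\}$.
\end{Example}

\begin{proof}[Proof of Theorem \ref{Stable}]
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{Necessary}. A
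unipotent group is itself an affine space. It remains to prove (2), with
$s=\dim Z$, when $G$ is special and $r\geq1$.

\smallskip\noindent\emph{Extending the representation to $L$:}
Write $L=S\cdot T$, where $T$ is the connected center. The finite group
$S\cap T$ acts on each standard representation $E_a$ by a character, which we
extend to $T$. This makes $E_a$ a representation of $L$ on which $T$ acts by
scalars. Then $Y$ and $W$ become representations of $L$, and $w$ is
$L$-equivariant. Let $\chi_1,\dots,\chi_r$ be a basis for the characters of
$L$; together they identify $L/S$ with $(\C^*)^r$. We set
\[
\widetilde V=Y\oplus(W^*\otimes\chi_1)\oplus\C_{\chi_2}\oplus\dots\oplus
\C_{\chi_r},\qquad f=F\,t_2\cdots t_r,\qquad\chi=\chi_1\cdots\chi_r,
\]
where $t_i$ is the coordinate on $\C_{\chi_i}$. We let $\lambda$ fix the $t_i$,
and we embed $Z$ in $\widetilde V$ by setting all $t_i=1$.

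The map $(F,t_2,\dots,t_r)$ from $\{f\neq0\}$ to $L/S$ is equivariant. By
Proposition \ref{Slice}, its fiber over the identity is $S\times Z$. Therefore
\begin{equation}\label{Eq:Chart}
L\times Z\longrightarrow\{f\neq0\},\qquad(h,z)\longmapsto hz,
\end{equation}
is bijective, and hence an isomorphism. In these coordinates $f=\chi(h)$. Since
$\lambda$ commutes with $L$, it acts by
\begin{equation}\label{Eq:Lambda}
\lambda(t)(h,z)=\bigl(h\,\tau(t)^{-1},\,\nu(t)z\bigr).
\end{equation}

\smallskip\noindent\emph{Extending the translations:}
We regard $Z$ as a vector space as in Proposition \ref{Slice}(2), and choose
linear coordinates $z_1,\dots,z_s$ which $\nu(t)$ multiplies by
$t^{c_1},\dots,t^{c_s}$. All $c_j\geq1$. By \eqref{Eq:Chart}, the
$\partial/\partial z_j$ are commuting locally nilpotent derivations of
$\C[\widetilde V][f^{-1}]$ which annihilate $f$. Choose $\mu\geq1$ so that each
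$f^\mu\,\partial/\partial z_j$ sends the linear functions on $\widetilde V$ to
polynomials. Since $c_j\geq1$, the derivations
\[
D_j=f^{\mu c_j}\,\frac{\partial}{\partial z_j},\qquad j=1,\dots,s,
\]
preserve $\C[\widetilde V]$. They still commute and are locally nilpotent. Thus
they define an action of $\Ga^s=Z$ on $\widetilde V$, which on $\{f\neq0\}$ is
\begin{equation}\label{Eq:Additive}
a\cdot(h,z)=\bigl(h,\;z+\nu(\chi(h)^\mu)\,a\bigr).
\end{equation}

\smallskip\noindent\emph{Twisting the action of $L$:}
We define a new linear action of $L$ on $\widetilde V$ by
$g*x=\lambda(\chi(g)^\mu)\,gx$. By \eqref{Eq:Lambda},
\begin{equation}\label{Eq:Twisted}
g*(h,z)=\bigl(gh\,\tau(\chi(g))^{-\mu},\;\nu(\chi(g)^\mu)\,z\bigr).
\end{equation}
As $\tau$ has values in $S$, the character $\chi$ takes the value
$\chi(g)\chi(h)$ on the first component. Hence \eqref{Eq:Additive} and
\eqref{Eq:Twisted} commute on $\{f\neq0\}$, and by density on $\widetilde V$.
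The orbit map of $L\times\Ga^s$ at the point $(1,0)$ is
\[
(g,a)\longmapsto\bigl(g\,\tau(\chi(g))^{-\mu},\;\nu(\chi(g)^\mu)\,a\bigr).
\]
It is an isomorphism onto $L\times Z$, with inverse
$(h,z)\mapsto\bigl(h\,\tau(\chi(h))^{\mu},\,\nu(\chi(h)^{-\mu})z\bigr)$. Thus
$L\times\Ga^s$ is equivariantly flattenable.

\smallskip\noindent\emph{Adjoining the unipotent radical:}
Following Popov \cite[\S 8]{P2}, we form $G\times^L\widetilde V$, using the
action $*$. It is isomorphic to the affine space $U\times\widetilde V$. The
group $G$ acts through the first factor. The group $\Ga^s$ acts through the
second, since it commutes with $L$. The open subset
$G\times^L(L\times\Ga^s)=G\times\Ga^s$ is an orbit with trivial stabilizers.
\end{proof}

Applying the theorem to $G\times\Gm$ gives a converse to Proposition
\ref{Necessary}(1).

\begin{Corollary}
A connected linear algebraic group is special if and only if its underlying
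variety is a direct factor of an open subset of an affine space. \qed
\end{Corollary}

\section{Flattenability of Groups with a Large Radical}
\label{S:Radical}

The dimension of $Z$ can be exponential in the rank of $S$. Without
equivariance, far fewer additional variables suffice. For
$S=\prod_i\SL_{n_i}\times\prod_j\Sp_{2m_j}$ we let
\[
\sigma(S)=1+\dim N+\dim R=1+\sum_i(n_i-1)+\sum_jm_j(m_j+1).
\]
If $S$ is nontrivial, then $\sigma(S)\leq\dim S$.

\begin{Thm}\label{Radical}
If $G$ is special, $r\geq1$ and $d>\sigma(S)$, then $G$ is flattenable. In
particular, a non-unipotent group whose radical has dimension greater than
$\frac12\dim G$ is flattenable if and only if it is special and has a
nontrivial character.
\end{Thm}

\begin{proof}
We combine Jouanolou's device \cite{J} with Danielewski's fiber product
argument \cite{Da}. The orbit of the line $[w_0]$ in $\mathbb P(W)$ is a product
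of projective spaces and Lagrangian Grassmannians. It is a projective variety
of dimension $q=\dim N$. Hence there are linear forms $\ell_0,\dots,\ell_q$ on
$W$ with no common zero on it. The polynomials $h_i=\ell_i\circ w$ then have
$\{w=0\}$ as their common zero set in $Y$. On $Y\times\C^{q+1}$ we define
\[
P(y,x)=\sum_{i=0}^qx_ih_i(y),\qquad J=P^{-1}(1).
\]
Scaling $x$ shows that $\{P\neq0\}\cong J\times\C^*$.

The map $\varphi$ sends $J$ to the orbit $S/N$. Pulling back the principal
$N$-bundle $S\to S/N$, we obtain a principal $N$-bundle over $J$ with total
space
\[
\widetilde J\cong\{(g,y,x)\in S\times R\times\C^{q+1}:P(gy,x)=1\}.
\]
Since $J$ is affine and $N$ is a vector group, $\widetilde J\cong J\times\C^q$.

On the other hand, the functions $h_i(gy)$ have no common zero on the affine
variety $S\times R$. So there is a morphism $x^0:S\times R\to\C^{q+1}$ with
$P(gy,x^0(g,y))=1$. Then
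\[
\widetilde J\times\C\longrightarrow S\times R\times\C^{q+1},\qquad
(g,y,x,c)\longmapsto(g,y,x'),\quad x'=x+c\,x^0(g,y),
\]
is an isomorphism, with $c$ recovered as $P(gy,x')-1$. Consequently
\[
S\times\C^*\times\C^{\sigma(S)}\;\cong\;\{P\neq0\}\times\C^{q+1}
\]
is flattenable. If $d>\sigma(S)$, so is $S\times\C^*\times\C^{d-1}$, and by
\eqref{Eq:Variety} this contains $G$ as an open subset.

For the last assertion, necessity is Proposition \ref{Necessary}. Sufficiency
is immediate from \eqref{Eq:Variety} if $S$ is trivial, and otherwise
$d>\dim S\geq\sigma(S)$.
\end{proof}

\section{Flattenability by Castling and Restriction}
\label{S:Castling}

We now give two constructions which apply to groups with a small radical. The
first adjoins special linear factors one at a time. The second removes the
factor $Z$ by restricting to a nonlinear copy of an affine space inside $V$.

\subsection*{Adjoining Special Linear Factors}

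The simplest castling transformation of Sato--Kimura \cite{SK} replaces a
vector in $\C^{n+1}$ by an $n\times(n+1)$ matrix having that vector as its
signed maximal minors. We apply this substitution to coordinates which need
not span a representation.

\begin{Definition}
An open subset $X\subset\C^p$ has a \emph{completable block of length $l$} if,
after reordering the coordinates, there is a morphism $X\to\GL_l$ whose first
column is $(x_1,\dots,x_l)^T$.
\end{Definition}

For example, a coordinate which does not vanish on $X$ is a completable block
of length $1$. The first column of $\GL_n$ is one of length $n$.

\begin{Proposition}[Castling Property]\label{Castling}
Suppose $X\subset\C^p$ has a completable block of length $l$, and let $n\geq2$
satisfy $l\leq n+1\leq p$. Then $X\times\SL_n$ is isomorphic to an open subset
of $\C^{p+n^2-1}$ which has a completable block of length $n+1$.
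\end{Proposition}

\begin{proof}
Write $x=(x',x'')$ with $x'=(x_1,\dots,x_{n+1})^T$. We enlarge the given matrix
to a block lower triangular matrix with first column $x'$ and second diagonal
block the identity. Dividing its last column by its determinant gives a
morphism $\gamma:X\to\SL_{n+1}$ with first column $x'$.

For an $n\times(n+1)$ matrix $M$, define $\kappa(M)\in\C^{n+1}$ by
$\det\binom{\xi}{M}=\xi\,\kappa(M)$ for all row vectors $\xi$. Then
$M\kappa(M)=0$, and $\kappa(M\gamma)=\gamma^{-1}\kappa(M)$ for
$\gamma\in\SL_{n+1}$. Moreover, $\kappa(M)=(1,0,\dots,0)^T$ if and only if
$M=(0\mid g)$ with $g\in\SL_n$. Consider the open subset
\[
X'=\{(M,x''):(\kappa(M),x'')\in X\}\;\subset\;\C^{p+n^2-1}.
\]
By these identities, $(x,g)\mapsto\bigl((0\mid g)\,\gamma(x)^{-1},\,x''\bigr)$
maps $X\times\SL_n$ to $X'$. Its inverse is given by $x=(\kappa(M),x'')$ and
$(0\mid g)=M\gamma(x)$. Finally, $M$ consists of the last $n$ rows of the
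invertible matrix $\operatorname{diag}(1,g)\,\gamma(x)^{-1}$. Hence the entries
of any row of $M$ form a completable block for $X'$.
\end{proof}

\begin{Thm}\label{TypeA}
Suppose $S=\SL_{n_1}\times\dots\times\SL_{n_k}$ with
$2\leq n_1\leq\dots\leq n_k$. Then $G$ is flattenable in each of the following
cases:
\begin{enumerate}
\item $r\geq2$;
\item $r=1$, and $n_{i+1}<d+\sum_{j\leq i}(n_j^2-1)$ for $1\leq i<k$.
\end{enumerate}
In particular, a group with $r\geq2$ whose simple factors are all of type $A$
is flattenable if and only if $S$ is simply connected.
\end{Thm}

\begin{proof}
We use \eqref{Eq:Variety} and the isomorphism of varieties
$\GL_n\cong\SL_n\times\C^*$.

For (1), we begin with $X=\GL_{n_k}\times(\C^*)^{r-1}\times\C^{d-r}$. It has a
completable block of length $1$, and its dimension exceeds $n_k^2$. We apply
Proposition \ref{Castling} with $n=n_1,\dots,n_{k-1}$ in turn. The inequality
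$n+1\leq p$ holds at every step. So does $l\leq n+1$, because the $n_i$ are
nondecreasing.

For (2), we begin with $X=\GL_{n_1}\times\C^{d-1}$, which has a completable
block of length $n_1$, and we adjoin the factors for $n_2,\dots,n_k$ in turn.
When $\SL_{n_{i+1}}$ is adjoined, the dimension is
$p=d+\sum_{j\leq i}(n_j^2-1)$, so the hypothesis gives $n_{i+1}+1\leq p$.

The last assertion follows from (1) and Proposition \ref{Necessary}.
\end{proof}

\begin{Example}\label{Quartic}
Take $X=\GL_2=\{x_1x_4-x_2x_3\neq0\}$ and $n=2$. Then $\kappa(M)$ is the cross
product of the rows $a$ and $b$ of $M$. Hence $\SL_2\times\SL_2\times\Gm$ is
isomorphic to the complement in $\C^7$ of the quartic
\[
x_4\,(a_2b_3-a_3b_2)-(a_3b_1-a_1b_3)(a_1b_2-a_2b_1)=0 .
\]
\end{Example}

\subsection*{A Restriction for $\Sp_4$}

For $S=\Sp_4$, the slice $Z$ has a coordinate system consisting of invariants
which do not involve the vector $v$. This lets us cut away $Z$ by equations
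whose solution set is again an affine space.

\begin{Proposition}\label{Sp4}
The group $\Sp_4\times\Gm$ is flattenable.
\end{Proposition}

\begin{proof}
Here $V=\C^{16}$ consists of triples $(v,\alpha,u)$, where $v\in E$, and
$\alpha=\omega(A\,\cdot\,,\,\cdot\,)$ and $u$ are alternating forms. We number
the basis $(e_1,e_2,f_1,f_2)$ from $1$ to $4$. Then $Z$ is defined by
\[
v=e_1,\qquad\alpha_{12}=\alpha_{13}=0,\quad\alpha_{14}=1,\qquad
u_{12}=1,\quad u_{14}=u_{23}=0,\quad u_{13}=u_{24}.
\]
It has coordinates $\alpha_{23},\alpha_{24},\alpha_{34},u_{13},u_{34}$. Let
$\Pf(\theta)=\theta_{12}\theta_{34}-\theta_{13}\theta_{24}
+\theta_{14}\theta_{23}$, and let
$\langle\theta,\eta\rangle=\Pf(\theta+\eta)-\Pf(\theta)-\Pf(\eta)$. On $Z$ we
have
\begin{gather*}
\langle\omega,\alpha\rangle=-\alpha_{24},\qquad
\langle\omega,u\rangle=-2u_{13},\\
\Pf(\alpha)=\alpha_{23},\qquad
\langle\alpha,u\rangle=\alpha_{34}-\alpha_{24}u_{13},\qquad
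\Pf(u)=u_{34}-u_{13}^2 .
\end{gather*}
Thus these five $S$-invariants form a coordinate system on $Z$.

By Proposition \ref{Slice}, the map $(g,t,(y,u))\mapsto(gy,\,t\,gu)$ is an
isomorphism from $S\times\C^*\times Z$ to $\{F\neq0\}$. Scaling $u$ by $t$
multiplies each of the five invariants by a power of $t$. Hence
$\{F\neq0\}\cong S\times\C^*\times\C^5$, in such a way that the invariants are
the last five coordinates and $v=ge_1$.

Now let $V_1\subset V$ be defined by
\[
\langle\omega,\alpha\rangle=\langle\omega,u\rangle=0,\qquad
v_1=\Pf(\alpha),\quad v_2=\langle\alpha,u\rangle,\quad v_3=\Pf(u).
\]
The first two equations are linear and the others eliminate $v_1,v_2,v_3$, so
$V_1\cong\C^{11}$. Its open subset $V_1\cap\{F\neq0\}$ is the graph of a
morphism $S\times\C^*\to\C^5$, and so is isomorphic to $S\times\C^*$.
\end{proof}

\begin{Remark}\label{Open}
The special semisimple groups of dimension at most $12$ are $(\SL_2)^k$ for
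$k\leq4$, $\SL_3$, $\SL_2\times\SL_3$ and $\Sp_4$. Hence for $\dim G\leq13$,
condition (3) of Theorem \ref{Stable} is equivalent to the flattenability of
$G$ itself. We do not know whether this holds in all dimensions. The first case
which our results leave undecided is $\SL_2\times\Sp_4\times\Gm$.
\end{Remark}

\section{Flattenable Reductive Groups without Equivariant Embeddings}
\label{S:Question}

The two notions of flattenability agree stably by Theorem \ref{Stable}. We
conclude by showing that they differ before stabilization, which answers the
question in \cite[\S 9]{P2}.

\begin{Thm}\label{Question}
The following reductive groups are flattenable but not equivariantly
flattenable:
\begin{enumerate}
\item $(\SL_n)^k\times\Gm$, for all $n,k\geq2$;
\item $\Sp_4\times\Gm^r$, for all $r\geq1$;
\item $\Sp_{2m}\times\Gm^r$, for all $m\geq3$ and $r\geq m(m+1)+2$.
\end{enumerate}
The least dimension of a reductive group with this property is $7$.
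\end{Thm}

\begin{proof}
The groups are flattenable by Theorem \ref{TypeA}(2), Proposition \ref{Sp4} and
Theorem \ref{Radical}, respectively. By Theorem \ref{Known}, none of them is
equivariantly flattenable. The group in Example \ref{Quartic} has dimension $7$.

Suppose $G$ is a nontrivial flattenable reductive group with $\dim G\leq6$. By
Proposition \ref{Necessary}, $r\geq1$ and $S$ is special of dimension at most
$5$. Thus $S$ is trivial or $\SL_2$, and $G$ is equivariantly flattenable by
Remark \ref{SimpleCase}.
\end{proof}

Popov proved that $G$ is equivariantly flattenable whenever its Levi subgroup
is \cite[\S 8]{P2}. The converse fails for
$\SL_2\times\SL_2\times\Gm\times\Ga$, by Example \ref{FirstExample} and Theorem
\ref{Question}. Theorem \ref{Stable} determines exactly which Levi subgroups
occur.

\begin{Corollary}
A nontrivial connected reductive group is a Levi subgroup of an equivariantly
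flattenable group if and only if it is special and its center has positive
dimension. \qed
\end{Corollary}

\begin{thebibliography}{BGM}

\bibitem[BG]{BG} D. Burde and W. Globke, \emph{\'Etale representations for
reductive algebraic groups with one-dimensional center}, J. Algebra
\textbf{487} (2017), 200--216; arXiv:1606.01643.

\bibitem[BGM]{BGM} D. Burde, W. Globke and A. Minchenko, \emph{\'Etale
representations for reductive algebraic groups with factors $\Sp_n$ or
$\mathrm{SO}_n$}, Transform. Groups \textbf{24} (2019), 769--780;
arXiv:1706.08735.

\bibitem[Da]{Da} W. Danielewski, \emph{On a cancellation problem and
automorphism groups of affine algebraic varieties}, preprint, Warsaw, 1989.

\bibitem[De]{De} M. Demazure, \emph{Invariants sym\'etriques entiers des groupes
de Weyl et torsion}, Invent. Math. \textbf{21} (1973), 287--301.

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Torsion homologique et sections
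rationnelles}, in Anneaux de Chow et applications, S\'eminaire C. Chevalley,
1958, expos\'e 5.

\bibitem[J]{J} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en
$K$-th\'eorie alg\'ebrique}, in Algebraic $K$-theory I, Lecture Notes in Math.
\textbf{341}, Springer, 1973, 293--316.

\bibitem[K]{K} T. Kimura, \emph{A classification of prehomogeneous vector spaces
of simple algebraic groups with scalar multiplications}, J. Algebra
\textbf{83} (1983), 72--100.

\bibitem[P1]{P1} V. L. Popov, \emph{Some subgroups of the Cremona groups}, in
Affine Algebraic Geometry, World Scientific, 2013, 213--242; arXiv:1110.2410.

\bibitem[P2]{P2} V. L. Popov, \emph{Variations on the theme of Zariski's
Cancellation Problem}, in Polynomial Rings and Affine Algebraic Geometry,
Springer Proc. Math. Stat. \textbf{319}, Springer, 2020, 233--250;
arXiv:1901.07030.

\bibitem[Ro]{Ro} M. Rosenlicht, \emph{Toroidal algebraic groups}, Proc. Amer.
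Math. Soc. \textbf{12} (1961), 984--988.

\bibitem[SK]{SK} M. Sato and T. Kimura, \emph{A classification of irreducible
prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J.
\textbf{65} (1977), 1--155.

\bibitem[Se]{Se} J.-P. Serre, \emph{Espaces fibr\'es alg\'ebriques}, in Anneaux
de Chow et applications, S\'eminaire C. Chevalley, 1958, expos\'e 1.

\end{thebibliography}

\end{document}
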